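\documentclass[reprint,amsmath,amssymb,aps,floatfix,pra]{revtex4-2}
\usepackage{braket}
\newcommand{\F}{\mathbb{F}_4}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Four-rail photons raise the loss threshold of nonlinear photonic quantum computing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Single-photon nonlinearities make Bell measurements deterministic, and a recent architecture uses them to tolerate 11.5\% loss with 32-photon resource states and 15.1\% with 96-photon states. We raise these thresholds to 16.3\% and 24.1\% with the same photon numbers, nonlinear element and loss model, and we exceed 11.5\% with only 18 photons. The additional ingredients are photons that occupy four rails and one round of local feed-forward. No photon meets more than one nonlinear element during measurement. The thresholds follow from closed-form erasure probabilities and an exact reduction to bond percolation.
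\end{abstract}

\maketitle

\section{Introduction}

A photonic quantum computer can be assembled from small entangled resource states joined by destructive measurements~\cite{fbqc,pankovich}. The main obstacle is photon loss, and designs are commonly compared by the loss per photon that they tolerate for a given number of photons in the resource state. With linear optics, adaptive measurements reach 9.0\% with 32 photons, 15.4\% with 96 and 18.8\% with 224~\cite{comparison}. Post-selecting on blocks of the computation raises such figures further, at the price of extra copies and switching stages~\cite{macromux}.

Strong nonlinearities offer another route. Ostmann, Nunn and Jones~\cite{onj} used a single-photon Kerr element to obtain thresholds of 11.5\% with 32 photons and 15.1\% with 96, and suggested that adaptivity could improve them. A later design tolerates about 15\% loss along each photon's path, but stores part of the cluster state in atoms~\cite{arwas}. Even a deterministic Bell measurement fails when either of its photons is lost. An architecture that uses only such measurements therefore faces almost twice the physical loss rate.

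A known remedy is to fuse a few photons first, and then to steer the logical qubit to a successful fusion with single-photon measurements~\cite{varnava,azuma,bell,pettersson,li}. The steering photons need protection from loss in every basis in which they might be measured, which is hard to provide in a small state. Separately, photons with more than two rails have been proposed for cluster states~\cite{joo} and for saving photons in error-corrected communication~\cite{lopiparo}.

In this work, we combine these two ideas in the nonlinear setting. We show that one parallel layer of nonlinear elements entangles two four-rail photons maximally. We then give two encoded Bell measurements that use such photons for steering, and derive their erasure probabilities. To our knowledge, the resulting thresholds are the highest reported for resource states of 16 to 96 photons without post-selection on fusion outcomes. We also prove that no static encoded Bell measurement of the same size can match them in the same fusion network.

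\section{Port-and-control architecture}

We implement the surface code with the 4-star and 6-ring fusion networks of Ref.~\cite{fbqc}, recalled in Appendix~\ref{app:syndrome}. Their resource states have $w=4$ and $w=6$ qubits. Each link of the network joins two qubits, $A$ and $B$, and measures $X_L^AX_L^B$ and $Z_L^AZ_L^B$. The subscript $L$ marks the logical operators of a local encoding.

\subsection{Resource states}

A four-rail photon has basis states $\ket{x}$ labelled by the field $\F=\{0,1,\omega,\omega^2\}$. The form
\begin{equation}
\ip{x}{y}=xy^2+x^2y\in\{0,1\}
\end{equation}
is additive in each argument, and equals 1 exactly when $x$ and $y$ are nonzero and distinct. For $\alpha\in\F$ we define the Pauli operators
\begin{equation}
\begin{gathered}
X(\alpha)\ket{x}=\ket{x+\alpha},\quad
Z(\alpha)\ket{x}=(-1)^{\ip{\alpha}{x}}\ket{x},\\
Y(\alpha)=X(\alpha)Z(\alpha).
\end{gathered}
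\end{equation}
Operators with the same letter commute. Each letter thus defines a basis, which is measured with a four-mode interferometer and four detectors. Operators with different letters and arguments $\alpha,\beta$ anticommute exactly when $\ip{\alpha}{\beta}=1$.

We encode each qubit of the network in $k$ dual-rail photons, called \emph{ports}, and $c$ four-rail photons, called \emph{controls}. A resource state then contains
\begin{equation}
N=w(k+c)
\end{equation}
photons. The controls jointly store one four-dimensional system, with encoded operators $\bar X(\alpha)$, $\bar Z(\alpha)$ and $\bar Y(\alpha)=\bar X(\alpha)\bar Z(\alpha)$. We use two encodings, both verified in Appendix~\ref{app:encoding}. Below, $\sim$ denotes equality on the code space.

The \emph{one-port} encoding has $k=1$ and $2\le c\le5$. With $p$ denoting the port, it is defined by
\begin{equation}
\begin{split}
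X_L&\sim X_p\bar X(1)\sim\bar Z(1),\\
Z_L&\sim Z_p\bar X(\omega)\sim\bar Y(\omega).
\end{split}
\label{eq:one}
\end{equation}
The operators $\bar X(\alpha)$ can be read from any $a=\lceil c/2\rceil$ controls, and the operators $\bar Z(\alpha)$ from any $c+1-a$ controls.

The \emph{three-port} encoding has $k=3$ and $c=5$ or $13$. Writing $(P_1,P_2,P_3)=(X,Y,Z)$, it satisfies
\begin{equation}
\begin{split}
X_L&\sim X_j\bar P_j(1)\sim X_1X_2X_3,\\
Z_L&\sim Z_j\bar P_j(\omega)\sim Z_1Z_2Z_3
\end{split}
\label{eq:three}
\end{equation}
for each port $j=1,2,3$. Measuring every control in the basis $P_j$ reveals $\bar P_j(1)$ and $\bar P_j(\omega)$ together. For $c=5$, any three controls suffice, whichever basis is chosen. This encoding uses the $[[4,2,2]]$ code as a three-way selector, in the spirit of selective teleportation~\cite{fowler}.

\subsection{Measurement module}

We adopt the error model of Ref.~\cite{onj}. The nonlinearity is ideal, and each photon is lost independently with total probability $\eta$, whatever its state. A physical Bell measurement that misses a photon is discarded, which happens with probability
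\begin{equation}
\gamma=1-(1-\eta)^2 .
\end{equation}
We never use the surviving photon of such a pair. The loss may therefore occur anywhere on the path, including inside the gate.

The module first performs a Bell measurement between each port of $A$ and the corresponding port of $B$. The pattern of successes then sets the measurement of the controls on that link.

For the one-port encoding there are two cases.
\begin{enumerate}
\item If the port measurement succeeds, each control is measured on its own in the $X$ basis.
\item If it fails, each control of $A$ undergoes a four-rail Bell measurement with the corresponding control of $B$.
\end{enumerate}

For the three-port encoding there are three cases.
\begin{enumerate}
\item If all three port measurements succeed, the controls are not needed.
\item If one or two succeed, we pick a successful port $j$ and measure each control on its own in the basis $P_j$.
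\item If none succeeds, both outcomes are erased.
\end{enumerate}
No information from other links is used.

\section{Nonlinearities for four-rail photons}

The only nonlinear component is the sign-shift element of Ref.~\cite{onj}, which acts on photon-number states as $\ket{1}\to\ket{1}$ and $\ket{2}\to-\ket{2}$. Placing one in each arm of a balanced interferometer gives a two-mode gate~\cite{klm}. This gate flips the sign of the state with one photon in each mode, and leaves states with fewer photons unchanged. It implements the controlled-Z gate used for the ports.

\subsection{Four-rail entangling gate}

Bell measurements on qudits can be built by cascading such gates~\cite{dusek}. For four rails, no cascade is needed. We apply the two-mode gate to rail $x$ of one photon and rail $x$ of the other, for all four $x$ in parallel. The state $\ket{x,y}$ acquires the sign $(-1)^{\delta_{xy}}$. Every nonzero element of $\F$ has cube 1, so
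\begin{equation}
\delta_{xy}=1+(x+y)^3=1+x^3+y^3+\ip{x}{y}.
\end{equation}
Fixed phase shifters remove the factors $(-1)^{x^3}$ and $(-1)^{y^3}$. Up to a global sign, this leaves
\begin{equation}
G\ket{x,y}=(-1)^{\ip{x}{y}}\ket{x,y}.
\label{eq:G}
\end{equation}
Acting on basis states gives
\begin{equation}
\begin{split}
G\,[X(\alpha)\otimes I]\,G&=X(\alpha)\otimes Z(\alpha),\\
G\,[I\otimes X(\alpha)]\,G&=Z(\alpha)\otimes X(\alpha).
\end{split}
\end{equation}
The interferometer $H\ket{x}=\frac12\sum_y(-1)^{\ip{x}{y}}\ket{y}$ exchanges $X(\alpha)$ and $Z(\alpha)$. We apply $H$ to the second photon, then $G$, and finally measure both photons in the $X$ basis. This measures $X(\alpha)\otimes X(\alpha)$ and $Z(\alpha)\otimes Z(\alpha)$ for all $\alpha$, which is a complete four-rail Bell measurement. Each photon crosses a single layer of nonlinear elements.

\subsection{Resource state generator}

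The same gate prepares seed states. Acting on two photons in uniform superpositions, $G$ produces the maximally entangled state $\frac12\sum_x\ket{x}\otimes H\ket{x}$. We make one such pair for each control, and one dual-rail Bell pair for each port.

Following Ref.~\cite{onj}, one photon of each pair enters a heralding circuit. This circuit measures the $N$ heralding photons in the stabiliser basis that contains the complex conjugate of the target state. It can be built from interferometers and two-mode sign gates, since these generate every Clifford circuit on the photons. If all $N$ are detected, the remaining photons are in the target state up to a known Pauli operator. Otherwise the attempt is rejected by the multiplexer. Each output photon crosses one nonlinear layer in the generator, however deep the heralding circuit is.

\subsection{Improved performance with feed-forward}

Let $f$ be the probability that a link does not return both logical outcomes. We treat both outcomes as erased in that event. Define
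\begin{equation}
b_{c,a}(x)=\sum_{j=0}^{a-1}\binom{c}{j}(1-x)^jx^{c-j},
\end{equation}
the probability that fewer than $a$ of $c$ items survive when each is lost with probability $x$.

Consider first the one-port encoding. A successful port measurement supplies $X_p^AX_p^B$ and $Z_p^AZ_p^B$. By Eq.~\eqref{eq:one}, it remains to read $\bar X(1)$ and $\bar X(\omega)$ on each side, which takes $a$ surviving controls per side. After a failed port measurement, $c+1-a\ge a$ successful control pairs supply $\bar X^A(\alpha)\bar X^B(\alpha)$ and $\bar Z^A(\alpha)\bar Z^B(\alpha)$ for all $\alpha$. These determine both outcomes through the port-free operators in Eq.~\eqref{eq:one}. Hence
\begin{equation}
f=(1-\gamma)\left\{1-[1-b_{c,a}(\eta)]^2\right\}+\gamma\,b_{c,c+1-a}(\gamma).
\label{eq:f1}
\end{equation}

For the three-port encoding, let $h(\eta)$ be the probability that the readout of one side's controls fails. Equation~\eqref{eq:three} gives
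\begin{equation}
f=\gamma^3+\left[1-\gamma^3-(1-\gamma)^3\right]\left\{1-[1-h(\eta)]^2\right\}.
\label{eq:f3}
\end{equation}
For $c=5$ we have $h=b_{5,3}$. For $c=13$, $t=1-\eta$ and $\eta\le1/2$, Appendix~\ref{app:encoding} shows that
\begin{equation}
\begin{split}
h(\eta)\le{}& b_{13,7}(\eta)+39(\eta^5t^8-\eta^8t^5)\\
&+312(\eta^6t^7-\eta^7t^6).
\end{split}
\label{eq:h13}
\end{equation}

In both encodings, restoring a lost photon never turns a success into a failure. For the one-port encoding, this is because $c+1-a$ intact pairs include at least $a$ survivors on each side. It follows that $f$ increases with $\eta$.

\section{Fault tolerance}

Different links use different photons, so they are erased independently. Appendix~\ref{app:syndrome} shows that the probability of logical loss decays exponentially with the code distance whenever $f<f^*$, where
\begin{equation}
f^*=\begin{cases}1-(1-p_{\rm sc})^{1/4}&\text{(4-star)},\\ p_{\rm fcc}&\text{(6-ring)}.\end{cases}
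\label{eq:fstar}
\end{equation}
Here $p_{\rm sc}$ and $p_{\rm fcc}$ are the bond percolation thresholds of the simple cubic and face-centred cubic lattices. Their published values are $0.2488126(5)$ and $0.1201635(10)$~\cite{lorenz}. It is therefore enough that $f\le0.06902$ for the 4-star network, or $f\le0.12016$ for the 6-ring network.

\begin{table*}[t]
\begin{tabular}{c|c|c|c|c|c|c|c|c}
Photons & Network & $(k,c)$ & Qubits & \textbf{Threshold} & $f(\eta^*)$ & Static & Nonlinear & Linear-optical\\
$N$ & & & & $\eta^*$ (\%) & & limit (\%) & \cite{onj} (\%) & \cite{comparison} (\%)\\
\hline\hline
16 & 4-star & $(1,3)$ & 28 & \textbf{10.4} & 0.0677 & 8.4 & 8.7 & 3.9\\
18 & 6-ring & $(1,2)$ & 30 & \textbf{12.4} & 0.1191 & 11.5 & & \\
24 & 4-star & $(1,5)$ & 44 & \textbf{14.5} & 0.0685 & 11.4 & & 7.5\\
30 & 6-ring & $(1,4)$ & 54 & \textbf{16.0} & 0.1198 & 14.3 & & \\
32 & 4-star & $(3,5)$ & 52 & \textbf{16.3} & 0.0682 & 13.4 & 11.5 & 9.0\\
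36 & 6-ring & $(1,5)$ & 66 & \textbf{17.8} & 0.1199 & 14.3 & & \\
48 & 6-ring & $(3,5)$ & 78 & \textbf{19.7} & 0.1191 & 16.1 & & \\
96 & 6-ring & $(3,13)$ & 174 & \textbf{24.1} & $\le0.1186$ & 19.7 & 15.1 & 15.4
\end{tabular}
\caption{Loss per photon thresholds. The values $\eta^*$ are rounded down and are certified by $f(\eta^*)<f^*$. The static limit, rounded up, bounds every non-adaptive encoded Bell measurement with the same photon number in the same network (Appendix~\ref{app:static}). The last two columns give published thresholds at equal photon number.}
\label{tab:loss}
\end{table*}

Table~\ref{tab:loss} lists the resulting thresholds. Each entry is an evaluation of Eq.~\eqref{eq:f1} or Eq.~\eqref{eq:f3}, and involves no simulation. For the 32-photon state at $\eta=0.163$, for example,
\begin{equation}
\gamma^3=0.02685,\quad(1-\gamma)^3=0.34384,\quad h=0.03341,
\end{equation}
so that $f=0.0682<f^*$. The 18-photon state exceeds the 32-photon threshold of Ref.~\cite{onj}. The 30-photon state exceeds its 96-photon threshold, and the 48-photon state exceeds the 224-photon linear-optical threshold of Ref.~\cite{comparison}.

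The improvement does not depend on the numerical percolation constants. Using only the rigorous bounds $p_{\rm sc}\ge1/5$ and $p_{\rm fcc}\ge1/11$, we need $f<0.0542$ and $f<0.0909$ respectively. The 32-photon state has $f=0.0530$ at 15\% loss, and the 96-photon state has $f\le0.0873$ at 22\% loss.

Some of the gain over Ref.~\cite{onj} is available from known networks and codes. The five-qubit code with static Bell measurements in the 6-ring network reaches 14.3\% with 30 photons. The static limit in Table~\ref{tab:loss} shows how far such substitutions can go in our two networks, and every entry exceeds it.

Blocklet networks have an erasure threshold of 19.1\% with ten-qubit states~\cite{litinski}. If the correlation between the two outcomes of a link is ignored, deterministic Bell measurements would give them a loss threshold near 10\% with 10 photons. Adding the five-qubit code would give about 17.6\% with 50 photons, which our 36-photon state exceeds. We claim no improvement below 16 photons.

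\section{Implementation}

The ports use the same components as the photons of Ref.~\cite{onj}. The controls need four rails, a delay lasting one feed-forward decision, and a reconfigurable interferometer. In the three-port encoding they meet no nonlinear element in the measurement module.

The loss of these components counts towards $\eta$, and there is a substantial margin for it. Equation~\eqref{eq:f3} also holds when ports and controls have different loss rates. Suppose that the ports of the 32-photon state suffer 11.5\% loss, the threshold of Ref.~\cite{onj}. The controls may then suffer 20\% loss, since this gives $f=0.0675<f^*$.

Our states contain more qubits than photons. Even when qubits are counted, the 52-qubit state outperforms the 96-qubit states of Refs.~\cite{onj,comparison}, although it does not outperform the 50-qubit blocklet estimate above. Neither count measures the full cost of preparation~\cite{comparison}, and we have not optimised or costed the heralding circuit.

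Thresholds obtained by post-selection~\cite{macromux} depend on an additional overhead, so we do not compare against them directly. That technique can be added to ours. The sites of the 4-star network split into hexagons (Appendix~\ref{app:syndrome}). Suppose that a hexagon is accepted only when its six internal links succeed. Each site then has two links left that can fail, and the threshold condition becomes $1-(1-f)^2<p_{\rm sc}$, which holds for $f\le0.1332$. The 32-photon state satisfies this at $\eta=20.4\%$, where $f=0.1316$. The price is one more switching stage and, on average, $(1-f)^{-6}\approx2.3$ attempts per hexagon.

\section{Conclusion}

Four-rail photons and one round of local feed-forward raise the loss threshold of a nonlinear photonic architecture from 11.5\% to 16.3\% at 32 photons, and from 15.1\% to 24.1\% at 96 photons. Most photons are usually measured alone, so they fail at the physical loss rate instead of nearly twice that rate. The extra rails let a small code protect all the measurements needed for steering.

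As in Ref.~\cite{onj}, we have considered only loss, with an ideal nonlinearity. Distinguishability, phase errors and imbalance between rails would introduce Pauli errors and require a separate analysis. The encoded measurements act on one link at a time, so they can be used in any fusion network built from Bell measurements.

\appendix

\section{Resource state encoding}
\label{app:encoding}

\emph{Control codes.} We extend $\ip{\cdot}{\cdot}$ to vectors by summing over coordinates. Let $\mathcal C\subset\F^{c+1}$ be a linear code with coordinates $0,1,\dots,c$. Its dual $\mathcal C^\perp$ under this form is its Hermitian dual~\cite{crss}. We assume that coordinate 0 is not identically zero on either code. For $v\in\F^c$, write $X(v)=\bigotimes_iX(v_i)$, and likewise for $Y$ and $Z$. The controls are stabilised by
\begin{equation}
X(s)\ \text{for }(0,s)\in\mathcal C,\qquad Z(s)\ \text{for }(0,s)\in\mathcal C^\perp .
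\end{equation}
These operators commute. The dimensions of the two codes sum to $c+1$, so there are $2(c-1)$ independent generators on $2c$ qubits. One four-dimensional system remains, with operators
\begin{equation}
\begin{split}
\bar X(\alpha)&\sim X(v)\quad\text{for any }(\alpha,v)\in\mathcal C,\\
\bar Z(\beta)&\sim Z(u)\quad\text{for any }(\beta,u)\in\mathcal C^\perp .
\end{split}
\end{equation}
Orthogonality gives $\ip{v}{u}=\ip{\alpha}{\beta}$. The encoded operators therefore obey the same commutation rules as the physical ones.

Call a set $T$ of controls \emph{sufficient} for a code if the code contains a word $(1,v)$ with $v$ supported in $T$. By linearity, a set sufficient for $\mathcal C$ supports every $\bar X(\alpha)$, and a set sufficient for $\mathcal C^\perp$ supports every $\bar Z(\alpha)$. If $\mathcal C=\mathcal C^\perp$, the same vector serves for both, and $\bar Y(\alpha)\sim Y(\alpha v)$. All three bases can then be read from the same set by single-photon measurements. In this case the code is the double~\cite{kovalev} of a linear qubit code of Ref.~\cite{crss}.

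For the one-port encoding, we take $\mathcal C$ to be maximum distance separable (MDS), with parameters $[c+1,c+1-a,a+1]$. For $c=2,3,4,5$ these are the $[3,2,2]$ parity code, the $[4,2,3]$ and $[5,3,3]$ extended Reed--Solomon codes, and the $[6,3,4]$ hexacode. In an MDS code of distance $d$, every set of $d$ coordinates is the support of a word. The dual is MDS with distance $c+2-a$. Thus the sufficient sets are those with at least $a$ controls for $\mathcal C$, and at least $c+1-a$ controls for $\mathcal C^\perp$. Quantum secret sharing uses the same property~\cite{cleve}.

For the three-port encoding, we take $\mathcal C=\mathcal C^\perp$. The hexacode is Hermitian self-dual, which gives $h=b_{5,3}$ for $c=5$. For $c=13$ we use the Hermitian self-dual $[14,7,6]$ code. All its weights are even, and it has 273 words of weight 6~\cite{mosw}.

\emph{Proof of Eq.~\eqref{eq:h13}.} For a self-dual code, exactly one of $T$ and its complement $T^c$ is sufficient. If both were, the two words would overlap only in coordinate 0 and would have nonzero Hermitian product. If $T$ is not sufficient, every word that vanishes on $T^c$ also vanishes at 0. Coordinate 0 is then a linear function of the coordinates in $T^c$. The conjugate of this linear relation is a word of $\mathcal C^\perp=\mathcal C$, which shows that $T^c$ is sufficient.

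The readout therefore fails exactly when the set of lost controls is sufficient. Let $u_e$ count the sufficient sets of size $e$. Since $u_e+u_{13-e}=\binom{13}{e}$,
\begin{equation}
h=b_{13,7}(\eta)+\sum_{e\le6}u_e\left(\eta^et^{13-e}-\eta^{13-e}t^e\right),
\end{equation}
and each bracket is nonnegative for $\eta\le1/2$. The distance of the code gives $u_e=0$ for $e\le4$.

There are $273/3=91$ words of weight 6 up to scalars. Some coordinate lies in at most $91\cdot6/14=39$ of them, and we choose it as coordinate 0. Then $u_5\le39$. There are no words of weight 7, so every sufficient set of size 6 contains one of size 5. Hence $u_6\le8\cdot39=312$, which proves the bound.

\emph{Port encodings.} Suppose that Hermitian Pauli operators $A_1,\dots,A_m$ commute with one another, that $B_1,\dots,B_m$ commute with one another, and that every $A_i$ anticommutes with every $B_j$. The products $A_1A_i$ and $B_1B_i$, for $i\ge2$, then commute with all of these operators. If they are independent, they generate a stabiliser code in which every $A_i$ represents $X_L$ and every $B_i$ represents $Z_L$.

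For one port, we take
\begin{equation}
\begin{aligned}
A_1&=X_p\bar X(1),&A_2&=\bar Z(1),\\
B_1&=Z_p\bar X(\omega),&B_2&=\bar Y(\omega).
\end{aligned}
\end{equation}
For three ports, we take $A_j=X_j\bar P_j(1)$ and $B_j=Z_j\bar P_j(\omega)$.

In both cases the $A_i$ commute because $\ip{1}{1}=0$, and the $B_i$ commute because $\ip{\omega}{\omega}=0$. If $A_i$ and $B_j$ share a port, they anticommute on that port and carry the same letter on the controls. Otherwise they carry different letters, and anticommute because $\ip{1}{\omega}=1$. The generators are independent because their port factors are independent. There are two generators on three qubits in the first case, and four on five qubits in the second. Each code therefore holds one logical qubit.

Finally, $\bar X(\alpha)\bar Y(\alpha)\bar Z(\alpha)=I$. For three ports this gives $X_L\sim A_1A_2A_3=X_1X_2X_3$ and $Z_L\sim B_1B_2B_3=Z_1Z_2Z_3$. This establishes Eqs.~\eqref{eq:one} and~\eqref{eq:three}.

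\section{Syndrome graphs}
\label{app:syndrome}

\emph{Validity of the outcomes.} Fix the set of undetected photons. This set is independent of the encoded state, and it determines every measurement setting. Each detected single photon and each fully detected pair undergoes an ideal Pauli measurement. All other processes act only on discarded photons.

Any stabiliser of the resource states that is a product of the measured operators therefore takes its ideal value. A successful link expresses $X_L^AX_L^B$ and $Z_L^AZ_L^B$ as such products, up to stabilisers of the local codes. Every check or logical correlation formed from successful links thus holds exactly, and failed links act as erasures.

\emph{The 4-star network}~\cite{fbqc}. On each face of the cubic lattice we place a four-qubit state with stabilisers $X^{\otimes4}$ and $Z_iZ_j$. On each edge we place one with stabilisers $Z^{\otimes4}$ and $X_iX_j$. A link joins every incident face and edge.

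For each cube, the product of the 24 $XX$ outcomes at its six faces is a check. The four $XX$ outcomes at a face enter the checks of the two adjacent cubes. The syndrome graph is therefore simple cubic. Each of its edges depends on four links, and no link is shared between two edges. The edges are thus erased independently with probability $p=1-(1-f)^4$. The same argument applies to the $ZZ$ outcomes on the dual lattice.

After doubling coordinates, the sites of this network are the points of $\mathbb Z^3$ with one or two odd coordinates. The six sites in each block $\{0,1\}^3+2v$, with $v\in\mathbb Z^3$, form a hexagon of links. These hexagons partition the sites.

\emph{The 6-ring network}~\cite{fbqc,complexes}. We place a six-qubit state in each cube of the cubic lattice, with one qubit on each face, and link the two qubits on every face. Each corner with even coordinate sum gives a stabiliser $XXX$ on its three faces. Each odd corner gives a stabiliser $ZZZ$.

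For each even vertex, the product of the $XX$ outcomes on its twelve incident faces is a check. Every face contains two even vertices, at the ends of a diagonal. The syndrome graph is therefore face-centred cubic, and its edges are erased independently with probability $p=f$. The odd vertices give a second copy for the $ZZ$ outcomes.

\emph{Threshold.} We consider a code block of distance $d$ and linear size $O(d)$. Boundary qubits that would be measured singly are projected during state preparation, so they add no erasures. Logical information is lost only if erased edges connect opposite boundaries of one of the two syndrome graphs~\cite{barrett,fbqc}. Such a connection has diameter at least proportional to $d$.

For bond percolation on these lattices with $p<p_c$, the probability that a given vertex is connected to distance $r$ decays exponentially in $r$~\cite{dct}. A union bound over the $O(d^3)$ vertices and both graphs then proves the criterion of Eq.~\eqref{eq:fstar}. On a graph of degree $z$, counting paths bounds the same probability by $z(z-1)^{r-1}p^r$. This gives the elementary bounds $p_{\rm sc}\ge1/5$ and $p_{\rm fcc}\ge1/11$.

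\section{Limit for static measurements}
\label{app:static}

Suppose that each qubit is encoded in a stabiliser code on $n$ photons, with any number of rails, and that every link always performs $n$ pairwise Bell measurements. A set $T$ of pairs succeeds, and the rest fail, with probability $P(T)=(1-\gamma)^{|T|}\gamma^{n-|T|}$.

If $T$ returns the $XX$ outcome, then $X_L^A$ has a representative supported in $T$. If $T^c$ returns the $ZZ$ outcome, then $Z_L^A$ has a representative supported in $T^c$. These cannot both hold, because operators with disjoint supports commute. For $\gamma\le1/2$, the erasure probabilities $f_X$ and $f_Z$ of the two outcomes therefore obey
\begin{equation}
f_X+f_Z\ge\sum_T\min\{P(T),P(T^c)\}=2M_n(\gamma).
\end{equation}
Here $M_n(\gamma)$ is the probability that more than $n/2$ pairs fail, plus half the probability of a tie. Explicitly, $M_{2m-1}=M_{2m}=b_{2m-1,m}$.

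Suppose also that all links use the same code and that the two syndrome graphs are decoded separately, as in Ref.~\cite{onj}. The outcomes in one of the graphs are then erased at a rate of at least $M_n(\gamma)$, and the erasures percolate once this exceeds $f^*$. Solving $M_n(\gamma)=f^*$ with $n=N/w$ gives the static limits in Table~\ref{tab:loss}.

\begin{thebibliography}{99}
\bibitem{fbqc} S. Bartolucci \emph{et al.}, Nature Communications \textbf{14}, 912 (2023).
\bibitem{pankovich} B. Pankovich \emph{et al.}, Physical Review Letters \textbf{133}, 050604 (2024).
\bibitem{comparison} S. Bartolucci \emph{et al.}, arXiv:2506.11975 (2025).
\bibitem{macromux} P. Birchall \emph{et al.}, arXiv:2603.04875 (2026).
\bibitem{onj} M. Ostmann, J. Nunn, and A. E. Jones, arXiv:2510.06890 (2025).
\bibitem{arwas} G. Arwas \emph{et al.}, arXiv:2606.30385 (2026).
\bibitem{varnava} M. Varnava, D. E. Browne, and T. Rudolph, Physical Review Letters \textbf{97}, 120501 (2006).
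\bibitem{azuma} K. Azuma, K. Tamaki, and H.-K. Lo, Nature Communications \textbf{6}, 6787 (2015).
\bibitem{bell} T. J. Bell, L. A. Pettersson, and S. Paesani, PRX Quantum \textbf{4}, 020328 (2023).
\bibitem{pettersson} L. Pettersson and A. S. S{\o}rensen, arXiv:2503.19822 (2025).
\bibitem{li} B. Li, K. Goodenough, F. Rozp\k{e}dek, and L. Jiang, arXiv:2407.01429 (2024).
\bibitem{joo} J. Joo, P. L. Knight, J. L. O'Brien, and T. Rudolph, arXiv:0707.4664 (2007).
\bibitem{lopiparo} N. Lo Piparo, M. Hanks, C. Gravel, K. Nemoto, and W. J. Munro, Physical Review Letters \textbf{124}, 210503 (2020).
\bibitem{fowler} A. G. Fowler, arXiv:1210.4626 (2012).
\bibitem{klm} E. Knill, R. Laflamme, and G. J. Milburn, Nature \textbf{409}, 46 (2001).
\bibitem{dusek} M. Du\v{s}ek, arXiv:quant-ph/0107119 (2001).
\bibitem{lorenz} C. D. Lorenz and R. M. Ziff, Physical Review E \textbf{57}, 230 (1998).
\bibitem{litinski} D. Litinski, arXiv:2506.13619 (2025).
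\bibitem{crss} A. R. Calderbank, E. M. Rains, P. W. Shor, and N. J. A. Sloane, IEEE Transactions on Information Theory \textbf{44}, 1369 (1998).
\bibitem{kovalev} A. A. Kovalev and L. P. Pryadko, Physical Review A \textbf{88}, 012311 (2013).
\bibitem{cleve} R. Cleve, D. Gottesman, and H.-K. Lo, Physical Review Letters \textbf{83}, 648 (1999).
\bibitem{mosw} F. J. MacWilliams, A. M. Odlyzko, N. J. A. Sloane, and H. N. Ward, Journal of Combinatorial Theory A \textbf{25}, 288 (1978).
\bibitem{complexes} H. Bomb\'in \emph{et al.}, arXiv:2308.07844 (2023).
\bibitem{barrett} S. D. Barrett and T. M. Stace, Physical Review Letters \textbf{105}, 200502 (2010).
\bibitem{dct} H. Duminil-Copin and V. Tassion, Communications in Mathematical Physics \textbf{343}, 725 (2016).
\end{thebibliography}

\end{document}
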